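\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\e}{\operatorname{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title[The maximum of a multiplicative exponential sum]{The maximum of a multiplicative exponential sum\\ to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be multiplicative with $|f(n)|\le1$, and let $(a,q)=1$ and
$|\alpha-a/q|\le q^{-2}$. We show that
\[
 \bigg|\sum_{n\le N}f(n)\e(n\alpha)\bigg|\le
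 \frac4{\sqrt6}\max\bigg\{\frac N{\sqrt q},\,\kappa_0\sqrt{Nq}\bigg\}
 +(C+o(1))\frac N{\log N}
\]
as $\min\{q,N/q\}\to\infty$, where $\kappa_0=1.1706\ldots$ is the maximum of
a Fresnel integral and $1.5<C<1.87$. All three constants are optimal, and
the first term carries no factor $1+o(1)$. More precisely, for every real
$\alpha$ we determine the maximum over $f$ with an error $o(N/\log N)$.
If one assumes only $|f(p)|\le1$ and $\sum_{n\le x}|f(n)|^2\le x$, we show
that the folklore bound $N/\log N+N/\sqrt q$ fails, and that the worst loss
has exact order $\sqrt{\log\log\log\log q}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results in the literature}

Write $\e(t)=\exp(2\pi it)$, $L=\log N$ for $N\ge3$, and
\[
 S_f(N,\alpha)=\sum_{n\le N}f(n)\e(n\alpha).
\]
Let $\BB$ be the set of multiplicative functions with $|f(n)|\le1$, and
$\BB^*$ the set of its completely multiplicative members. Let $\FF_A$ be
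the set of multiplicative functions with $|f(p)|\le A$ at primes and
$\sum_{n\le x}|f(n)|^2\le A^2x$ for all $x\ge1$. Thus
$\BB^*\subset\BB\subset\FF_1$. Suppose that
\begin{equation}\label{eq:hyp}
 (a_0,q)=1,\qquad|\alpha-a_0/q|\le q^{-2},\qquad1\le R\le q\le N/R.
\end{equation}
For $f\in\FF_A$ and $R\ge2$, Montgomery and Vaughan
\cite[Corollary~1]{MV} obtained
\begin{equation}\label{eq:MV}
 S_f(N,\alpha)\ll_A\frac NL+\frac N{\sqrt R}(\log R)^{3/2}.
\end{equation}
The last factor was reduced by Bachman \cite{Ba} in $\BB$, and to
$\sqrt{\log\log(3R)}$ by Robles \cite{R1} in $\FF_A$. Robles
\cite[Theorem~1.1]{R2} then settled a folklore conjecture by proving
\begin{equation}\label{eq:Robles}
 S_f(N,\alpha)\ll\frac NL+\frac N{\sqrt q}+\sqrt{Nq}\qquad(f\in\BB).
\end{equation}
He also showed that $\sqrt{\log\log(3R)}$ is necessary in $\FF_A$ when
$A>1$. The class $\FF_1$ and the leading constants are left open in
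\cite[Section~7]{R2}. Independently, Gou \cite[Theorem~1.1]{Gou} proved
\begin{equation}\label{eq:Gou}
 |S_f(N,\alpha)|\le\Big(\frac4{\sqrt6}+o(1)\Big)\frac N{\sqrt q}
 +O\Big(\frac NL\Big)\qquad(f\in\BB)
\end{equation}
for $|\alpha-a_0/q|\le1/(qN)$ and $q\le N/(L^2(\log L)^3)$, with $1$ in
place of $4/\sqrt6$ in $\BB^*$. Both of his constants are optimal.

Large values have two known sources. On the major arcs, de la Bret\`eche
and Granville \cite{dBG} gave an asymptotic formula in $\BB^*$, which shows
that a large sum comes from a function resembling $\chi(n)n^{it}$. On the
minor arcs, Granville and Lamzouri \cite[Theorem~1.1]{GL} showed that a sum
of order $N/L$ comes from the integers with a prime factor of order $N$.

\subsection{New results}

We find the maximum of $|S_f(N,\alpha)|$ with an error $o(N/L)$ for every
$\alpha$, including those for which the maximum is much larger than $N/L$.
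Put
\[
 \Phi(f)=\sum_{k\ge1}\frac1{k(k+1)}\int_0^1|S_f(k,\theta)|\,d\theta,
 \qquad C=\sup_{f\in\BB}\Phi(f),\qquad C^*=\sup_{f\in\BB^*}\Phi(f).
\]
We shall see that $1.5<C^*\le C<1.87$. Put also
\[
 \kappa_0=\max_{x\in\R}\bigg|\int_{-\infty}^xe^{i\pi u^2}\,du\bigg|
 =1.1706\ldots;
\]
see \cite[Chapter~7]{AS} for the Fresnel integrals. Our first theorem is
the sharp form of \eqref{eq:Robles}.

\begin{theorem}\label{thm:global}
There is a bounded function $\eps(R)$, tending to $0$ as $R\to\infty$, such
that \eqref{eq:hyp} implies
\begin{equation}\label{eq:global}
 |S_f(N,\alpha)|\le\frac4{\sqrt6}
 \max\bigg\{\frac N{\sqrt q},\,\kappa_0\sqrt{Nq}\bigg\}
 +\big(C+\eps(R)\big)\frac NL
\end{equation}
for all $f\in\BB$. For $f\in\BB^*$ one may replace $4/\sqrt6$ by $1$ and
$C$ by $C^*$. In neither class can any of the three constants be decreased.
\end{theorem}

Compared with \eqref{eq:Gou}, the term $o(N/\sqrt q)$ has disappeared, the
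coefficient of $N/L$ is determined, and the whole range of
\eqref{eq:Robles} is covered. As $4\kappa_0/\sqrt6<1.92$, we get
$|S_f(N,\alpha)|\le2N/L+2N/\sqrt R$ for all $N$ beyond an absolute
constant. By \cite[Lemma~2.3]{R2}, these bounds multiplied by $A$ hold for
multiplicative functions with $|f(n)|\le A$.

To describe the maximum at a given $\alpha$, choose integers $r\ge1$ and
$a$ which minimize $r+N|r\alpha-a|$. Then $(a,r)=1$. Throughout the paper
we write
\begin{equation}\label{eq:D}
 \alpha=\frac ar+\frac bN,\qquad B=1+|b|,\qquad D=rB.
\end{equation}
Dirichlet's theorem gives $D\le2\sqrt N$. The values of $rB$ at two
distinct fractions have product at least $N$, so a reduced fraction with
$rB<\sqrt N$ is the minimizing one. For a character $\chi$ modulo $r$ and
real $t$, define
\begin{gather*}
 I(b,t)=\int_0^1v^{it}\e(bv)\,dv,\qquad\kappa(b)=\max_t|I(b,t)|,\qquad
 \Gamma_\chi(n)=\frac1{\varphi(r)}\sum_{j\bmod r}\chi(j)\e(jn/r),\\
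 G(f,\chi,t)=\frac{\varphi(r)}r\sum_{d\mid r^\infty}
 \frac{f(d)\Gamma_\chi(d)}{d^{1+it}},\qquad
 z_p=\Big(1-\frac1p\Big)\sum_{k\ge0}\frac{f(p^k)\ov\chi(p^k)}{p^{k(1+it)}},\\
 \Sg(f,\chi,t)=|G(f,\chi,t)|\prod_{p\nmid r}|z_p|.
\end{gather*}
For $\CC=\BB$ or $\BB^*$, put $\Theta=\gamma_\CC(r)\kappa(b)/\sqrt r$, where
\[
 \gamma_\BB(r)=\prod_{\substack{p\le3\\p\Vert r}}\frac2{\sqrt p},\qquad
 \gamma_{\BB^*}(r)=\begin{cases}2\sqrt2/3&\text{if }2\Vert r,\\
 1&\text{otherwise.}\end{cases}
\]
Call $(f,\chi,t)$ a \emph{model} if $f\in\CC$, $f(n)=\chi(n)n^{it}$ for
$(n,r)=1$, and $|I(b,t)G(f,\chi,t)|\ge\Theta/2$. For a model, let
$\vartheta$ be the argument of $I(b,t)G(f,\chi,t)$, and put
\[
 Z_j(v)=e^{-i\vartheta}\chi(j)v^{it}S_f\Big(\frac1v,\frac jr+bv\Big),\qquad
 \Xi(f,\chi,t)=\frac1{\varphi(r)}\sum_{j\bmod r}\int_0^1
 \big(|Z_j(v)|-\Re Z_j(v)\big)\,dv.
\]

\begin{theorem}\label{thm:max}
Let $\CC=\BB$ or $\BB^*$, and let
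$M_\CC(N,\alpha)=\max_{f\in\CC}|S_f(N,\alpha)|$.
\begin{enumerate}
\item[(i)] Uniformly for $N\ge3$ and all real $\alpha$,
\[
 M_\CC(N,\alpha)=\gamma_\CC(r)\kappa(b)\frac N{\sqrt r}+O\Big(\frac NL\Big).
\]
\item[(ii)] Uniformly as $D\to\infty$,
\[
 M_\CC(N,\alpha)=\sup_{f\in\CC,\,\chi,\,t}
 \Big\{|I(b,t)|\,\Sg(f,\chi,t)\,N+\Phi(f)\frac NL\Big\}+o\Big(\frac NL\Big).
\]
\item[(iii)] Uniformly for bounded $D$, as $N\to\infty$,
\[
 M_\CC(N,\alpha)=\sup_{\textup{models}}
 \Big\{|I(b,t)G(f,\chi,t)|\,N+\Xi(f,\chi,t)\frac NL\Big\}+o\Big(\frac NL\Big).
\]
\end{enumerate}
\end{theorem}

In particular, $M_\BB(N,\alpha)\sim CN/L$ when $D/L^2\to\infty$. In
$\BB^*$ the two terms of (ii) can be maximized together.

\begin{theorem}\label{thm:cm}
Uniformly as $r+|b|/L\to\infty$,
\[
 M_{\BB^*}(N,\alpha)=\gamma_{\BB^*}(r)\kappa(b)\frac N{\sqrt r}
 +(C^*+o(1))\frac NL.
\]
\end{theorem}

For instance, the maximum at a reduced fraction with odd denominator
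$q<\sqrt N$ is $N/\sqrt q+(C^*+o(1))N/L$, however slowly $q$ tends to
infinity. Our last theorem settles the class $\FF_1$. Here $\log_4$ is the
fourfold iterated logarithm.

\begin{theorem}\label{thm:F1}
For $f\in\FF_1$ and all real $\alpha$,
\begin{equation}\label{eq:F1}
 S_f(N,\alpha)\ll\frac NL+\frac N{\sqrt D}
 \sqrt{\log\log\frac{3r}{\varphi(r)}}.
\end{equation}
The last factor may be omitted if $|f(p^\nu)|\le\frac12p^{\nu/2}$ whenever
$p>100$ and $p^\nu\Vert r$. Under \eqref{eq:hyp}, with $R$ sufficiently
large, one has
\begin{equation}\label{eq:F1R}
 S_f(N,\alpha)\ll\frac NL+\frac N{\sqrt R}\sqrt{\log_4R}.
\end{equation}
Conversely, there are arbitrarily large $q$ and functions $f\in\FF_1$ such
that $|S_f(N,1/q)|\asymp Nq^{-1/2}\sqrt{\log_4q}$ for all $N\ge N_0(q)$.
\end{theorem}

\subsection{Outline of the proofs}

The values $f(p)$ with $p>N/K$ occur linearly in $S_f(N,\alpha)$ and can be
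aligned, as in \cite[Section~7]{MV}. When $D$ is large, the points
$p\alpha$ are equidistributed, and this produces $\Phi(f)N/L$. On the minor
arcs nothing else contributes; in the range of \cite[Theorem~1.1]{GL} this
can also be read off from that theorem.

On the major arcs there is one further term, a multiple of the mean value
of a twist of $f$. Main terms of this shape are due to \cite{dBG}, and the
local factors leading to $4/\sqrt6$ appear in \cite{GL,R2,Gou}. We need a
version which retains the large primes and is valid in $\FF_1$. To prove it
we separate the small prime factors, as in \cite{GHS}, and use Hal\'asz's
device \cite{Ha} of taking the mean square of a fractional power of an
Euler product.

The resulting error $ND^{-1/2}L^{-1/33}$ is too large when $D$ is much
smaller than $L^2$. In that range, however, it forces the twist of an
extremal function to have a mean value of modulus nearly $1$. A stability
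lemma then puts $f$ so close to a model that the two sums can be compared
by convolution, and only the primes of order $N$ survive the comparison.
This is the step which removes $o(N/\sqrt q)$ from \eqref{eq:Gou}.

\subsection{Notation}

We write $d\mid r^\infty$ if every prime factor of $d$ divides $r$, and
$\|x\|$ for the distance from $x$ to the nearest integer. The relation
$X\lessapprox Y$ means that $|X|\ll_\eps L^\eps Y$ for every $\eps>0$. All
our assertions are trivial for bounded $N$, so $N$ is taken to be large.
The letter $K$ denotes a fixed integer at least $2$. Terms $o(\cdot)$ and
the lower bound for $N$ may depend on $K$, but implied constants do not,
unless this is indicated.

\subsection{Organization of the paper}

Section~\ref{sec:lemmas} contains the preliminary lemmas.
Section~\ref{sec:arcs} treats the minor and major arcs, and
Section~\ref{sec:stability} the functions that are nearly extremal.
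Theorems~\ref{thm:global}--\ref{thm:cm} are proved in
Sections~\ref{sec:proofs} and~\ref{sec:sharp}, and Theorem~\ref{thm:F1} in
Section~\ref{sec:F1}. Section~\ref{sec:end} lists what remains open.

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Imported estimates}

Besides \eqref{eq:MV}, the Brun-Titchmarsh inequality and the
Siegel-Walfisz theorem, we use the following classical results.

\begin{enumerate}
\item[(A)] If $(a',q)=1$, $q\le x$ and $|\theta-a'/q|\le q^{-2}$, then
\cite[Chapter~25]{Dav}
\[
 \sum_{n\le x}\Lambda(n)\e(n\theta)\ll
 (xq^{-1/2}+x^{4/5}+\sqrt{xq})(\log x)^4.
\]
\item[(B)] For $h\ge1$, the number of $p\le x$ with $p+h$ prime is
$\ll(h/\varphi(h))x/(\log2x)^2$ \cite[Chapter~3]{MV2}.
\item[(C)] If $h$ is multiplicative and $|h(p^k)|\le2$, then
\cite[Corollary~2.15]{MV2}
\[
 \sum_{n\le x}|h(n)|\ll\frac x{\log2x}\exp\Big(\sum_{p\le x}\frac{|h(p)|}p\Big).
\]
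\item[(D)] For $y\ge2$, the number of $y$-smooth integers up to $x$ is
$\ll x^{1-1/(2\log y)}$ \cite[Chapter~III.5]{Te}.
\item[(E)] If $g\in\BB$ and $|\sum_{n\le x}g(n)|\ge x/2$, then
$\sum_{p\le x}(1-\Re(g(p)p^{-i\tau}))/p\ll1$ for some real $\tau\ll1$.
This is a case of Hal\'asz's theorem; see \cite{GS}.
\item[(F)] If $\sum|a_n|<\infty$ and $T\ge1$, then \cite[Theorem~1]{Ga}
\[
 \int_{-T}^T\Big|\sum_na_nn^{-it}\Big|^2dt\ll
 T^2\int_0^\infty\Big|\sum_{x<n\le xe^{1/T}}a_n\Big|^2\frac{dx}x.
\]
\item[(G)] For a character $\psi$ modulo $r$, the elementary upper bound
for its $L$-function at $1+1/\log x+it$ gives
\[
 \exp\Big(\Re\sum_{p\le x}\frac{\psi(p)}{p^{1+it}}\Big)
 \ll\log\big(r(2+|t|)\big)+\frac{\ind_{\psi\text{ principal}}}{|t|}.
\]
\end{enumerate}

\subsection{The oscillatory integral}

\begin{lemma}\label{lem:I}
One has $\kappa(b)\le\min\{1,\kappa_0|b|^{-1/2}\}$. For $|b|\ge1$ there is
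a real $t_b$ such that, for every $H\ge1$,
\begin{equation}\label{eq:Fresnel}
 |I(b,t)|=\kappa_0|b|^{-1/2}+O_H(|b|^{-1})\qquad(|t-t_b|\le H).
\end{equation}
Moreover $\kappa(b)\asymp B^{-1/2}$ and $I(b,t)\ll B/(1+|t|)$.
\end{lemma}

\begin{proof}
The last bound follows by parts, and $\kappa(0)=1$. By conjugation we may
take $b>0$. For $t\ge0$ the phase has a monotone derivative at least
$2\pi b$, so that $|I(b,t)|\le\min\{1,1/(\pi b)\}\le b^{-1/2}$.

Let $t=-\tau<0$. Define the smooth increasing function $w=w(s)>0$ on $\R$
by $s^2/2=w-1-\log w$, so that $w'=sw/(w-1)$. Put
$w_1=2\pi b/\tau=w(s_1)$ and $x_1=s_1\sqrt\tau$. The substitution $v=w/w_1$
gives
\[
 J:=\sqrt{2\pi b}\,|I(b,t)|=w_1^{-1/2}
 \bigg|\int_{-\infty}^{x_1}e^{ix^2/2}w'(x/\sqrt\tau)\,dx\bigg|.
\]
Let $F(x)=\int_{-\infty}^xe^{iu^2/2}\,du$ and
$F_0=\max|F|=\sqrt{2\pi}\,\kappa_0>2.93$. We must show that $J\le F_0$. We
use the inequalities
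\begin{equation}\label{eq:w}
 w'\le w^{2/3}\ \ (s\in\R);\qquad
 w'-1\le\tfrac32(\sqrt w-1),\quad w-1\le s\sqrt w\ \ (s\ge0).
\end{equation}
The first holds because $(w-1)^2w^{-2/3}-s^2$ vanishes at $w=1$ and has
$w$-derivative $2(1-1/w)(\frac23w^{1/3}+\frac13w^{-2/3}-1)$, whose last
factor is nonnegative. With $z=\sqrt w\ge1$, the second says that
$s\le T(z)=(3z-1)(z^2-1)/(2z^2)$, and it holds because
\[
 \frac d{dz}(T^2-s^2)=\frac{(z^2-1)(z-1)(z^3-2z^2+7z-2)}{2z^5}\ge0.
\]
The third is $w-1/w\ge2\log w$.

Write $w'=1+sc(s)$. Then $c'(s)=s^{-2}(1-w'^3/w^2)\ge0$, and $c$ increases
from $0$ to $1$. Integrating by parts, we get
\begin{equation}\label{eq:J}
 \big|\sqrt{w_1}\,J-|F(x_1)|\big|\le2c(s_1)/\sqrt\tau.
\end{equation}
If $x_1\ge1.1$, the right side equals
$2(w'(s_1)-1)/x_1\le F_0(\sqrt{w_1}-1)$, and so $J\le F_0$.

For $u\ge0$, a rotation of the contour gives
\[
 |F(-u)|=\bigg|\int_0^\infty\frac{e^{-z}\,dz}{(u^2+2iz)^{1/2}}\bigg|
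 \le\min\{\sqrt{\pi/2},1/u\}.
\]
For $s<0$ we have $s^2\ge(w-1)^2$, so
$w''=\frac w{w-1}(1-s^2/(w-1)^2)\ge0$, and $w'$ increases from $0$ to $1$.
If $x_1\le0$, partial integration therefore gives
$J\le\sqrt{2\pi}\,w'(s_1)/\sqrt{w_1}\le\sqrt{2\pi}$. If $0<x_1<1.1$, the
range $x\le0$ contributes to $J$ at most
\[
 \sup_{u\ge0}|F(0)-F(-u)|\le\sup_{u>0}\min\{u,\sqrt{\pi/2}+1/u\}\le1.81.
\]
The range $x>0$ contributes at most $\sqrt\tau(w_1-1)/\sqrt{w_1}\le x_1$.
Hence $J\le2.91$, and $J\le F_0$ in every case.

Let $|F(x_0)|=F_0$ and $t_b=x_0\sqrt{2\pi b}-2\pi b$. For $|t-t_b|\le H$
and large $b$, both $w_1-1$ and $x_1-x_0$ are $O_H(b^{-1/2})$, so
\eqref{eq:J} gives \eqref{eq:Fresnel}. Finally, $\kappa$ is continuous, and
it is positive by Mellin inversion. Hence $\kappa(b)\asymp B^{-1/2}$.
\end{proof}

In particular $\Theta\asymp D^{-1/2}$, and $|I(b,t)|\gg\kappa(b)$ implies
$t\ll B^2$.

\subsection{Gauss sums and models}

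\begin{lemma}\label{lem:G}
One has $|\Gamma_\chi(n)|\le\sqrt{r\cdot(n,r)}/\varphi(r)$. For
$p^\nu\Vert r$, let $\chi_p$ be the component of $\chi$ modulo $p^\nu$, let
$p^\mu$ be its conductor, and put
$\xi_p=p^{-it}\prod_{p'\ne p}\ov\chi_{p'}(p)$. Then, for $f\in\FF_1$,
$\sqrt r\,|G(f,\chi,t)|=\prod_{p\mid r}G_p$, where
\[
 G_p=\begin{cases}
 p^{-(\nu-\mu)/2}|f(p^{\nu-\mu})|&(\mu\ge1),\\[1mm]
 p^{-\nu/2}\Big|-f(p^{\nu-1})+\big(1-\frac1p\big)
 \sum_{j\ge0}f(p^{\nu+j})\xi_p^{j+1}p^{-j}\Big|&(\mu=0).
 \end{cases}
\]
For every $t$, the maximum of $\sqrt r\,|G(f,\chi,t)|$ over $f\in\CC$ and
$\chi$ is $\gamma_\CC(r)$.
\end{lemma}

\begin{proof}
If $(m,r)=1$, then $\Gamma_\chi(dm)=\ov\chi(m)\Gamma_\chi(d)$. For
$d=\prod_{p\mid r}p^{k_p}$, the Chinese remainder theorem shows that
$\Gamma_\chi(d)d^{-it}$ is a constant of modulus $1$ times
$\prod_p\Gamma_{\chi_p}(p^{k_p})\xi_p^{k_p}$. The local sums are given by
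\cite[Theorem~9.12]{MV2}. If $\mu\ge1$, then $\Gamma_{\chi_p}(p^k)$
vanishes unless $k=\nu-\mu$, when its modulus is $p^{\mu/2}/\varphi(p^\mu)$.
If $\mu=0$, it is $0$, $-1/(p-1)$ or $1$ according as $k<\nu-1$, $k=\nu-1$
or $k\ge\nu$. This gives the first two assertions.

Let $f\in\BB$. If $\mu\ge1$, then $G_p\le1$, with equality for $\mu=\nu$;
this conductor occurs unless $p^\nu=2$. If $\mu=0$, then
$G_p\le2p^{-\nu/2}$. This exceeds $1$ only for $p^\nu=2,3$, and is then
attained by $f(p^k)=-\xi_p^{-k}$ for $k\ge1$. If $f\in\BB^*$, $\mu=0$ and
$z=f(p)\xi_p$, then
\[
 G_p=p^{-\nu/2}|z|^{\nu-1}\bigg|\frac{z-1}{1-z/p}\bigg|
 \le p^{-\nu/2}\frac{2p}{p+1}<1,
\]
with equality in the first inequality at $z=-1$. For $p^\nu=2$ the value is
$2\sqrt2/3$.
\end{proof}

\begin{lemma}\label{lem:model}
Let $Y\ge1$, and let $f\in\BB$ satisfy $f(p^k)=\chi(p^k)p^{ikt}$ whenever
$p>Y$ and $p\nmid r$. For $(j,r)=1$ and $x\ge1$,
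\[
 S_f\Big(x,\frac jr+\frac bx\Big)=\ov\chi(j)x^{1+it}I(b,t)G(f,\chi,t)
 \prod_{\substack{p\le Y\\p\nmid r}}z_p+O_Y\big(r^3(B+|t|)\sqrt x\big).
\]
\end{lemma}

\begin{proof}
Let $Q=r\prod_{p\le Y,\,p\nmid r}p$, and write $n=dm$ with
$d\mid Q^\infty$ and $(m,Q)=1$. The function
$\ind_{(m,Q)=1}\chi(m)\e(jdm/r)$ has period $Q$ and mean
$\ov\chi(j)\Gamma_\chi(d)\varphi(Q)/Q$. By partial summation, its sum
against $m^{it}\e(bdm/x)$ over $m\le x/d$ is this mean times
$(x/d)^{1+it}I(b,t)$, with an error $O(Q(B+|t|)\sqrt{x/d})$. This is also
true, trivially, for $d>x$. Multiply by $f(d)$ and sum, using
$\sum_{d\mid Q^\infty}d^{-1/2}\le Q^2$.
\end{proof}

\subsection{Sums over primes}

The first lemma is a crude form of the bilinear estimate in \cite{MV}.

\begin{lemma}\label{lem:bilinear}
Let $f\in\FF_1$, $1\le P\le N$ and $\Delta=1/P+P/N+1/D$. Then
\[
 \sum_{P<p\le2P}|S_f(N/p,p\alpha)|\ll\frac N{\log2P}\,\Delta^{1/8}.
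\]
\end{lemma}

\begin{proof}
Put $U=N/P$ and $w(h)=\min\{1,(U\|h\alpha\|)^{-2}\}$. There is a reduced
fraction $a'/q'$ with $q'\le2N/D$ and $|q'\alpha-a'|\le D/(2N)$, and the
minimality of $D$ gives $q'\ge D/2$. Summing in blocks of length $q'$, we
get $\sum_{h\le P}w(h)\ll(P/q'+1)(q'/U+1)\ll P\Delta$. Hence
$\sum_{h\le P}w(h)h/\varphi(h)\ll P\Delta^{1/2}$ by the Cauchy-Schwarz
inequality. Let $|c_p|\le1$ and $U'\le U$. The Cauchy-Schwarz inequality in
$m$, majorization by Fej\'er weights, and (B) give
\[
 \bigg|\sum_{m\le U'}f(m)\sum_{P<p\le2P}c_p\e(mp\alpha)\bigg|^2
 \ll U^2\sum_{P<p,p'\le2P}w(p-p')\ll\frac{N^2\Delta^{1/2}}{(\log2P)^2}.
\]
Divide $(P,2P]$ into $J=\lceil\Delta^{-1/8}\rceil\le2P^{1/8}$ equal
intervals $(P',P'']$. In each, replace $m\le N/p$ by $m\le N/P''$. For a
given $m$ this affects the primes of at most one interval, and these number
$\ll P/(J\log2P)$. The sum in the lemma is therefore
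$\ll(J\Delta^{1/4}+1/J)N/\log2P$.
\end{proof}

If $D>L^{10}$ and $h\ge1$ is fixed, Dirichlet's theorem and the minimality
of $D$ give a reduced fraction $a'/q'$ with
\begin{equation}\label{eq:minor}
 |q'h\alpha-a'|\le L^9/N,\qquad L^9\le q'\le N/L^9.
\end{equation}

\begin{lemma}\label{lem:equi}
Uniformly for $f\in\BB$, as $D\to\infty$,
\begin{equation}\label{eq:equi}
 \sum_{N/K<p\le N}|S_f(N/p,p\alpha)|
 =\big(\Phi(f)+O(K^{-1/2})+o(1)\big)\frac NL.
\end{equation}
If also $D\le L^{10}$ and $|t|\le L^{30}$, then for every $\chi$ modulo $r$
\begin{equation}\label{eq:cancel}
 \sum_{N/K<p\le N}\chi(p)p^{it}S_f(N/p,p\alpha)=o(N/L).
\end{equation}
\end{lemma}

\begin{proof}
Fix $h\ge1$ and let $N/K\le x\le N$. For $D\le L^{10}$ and $|t|\le L^{30}$,
the Siegel-Walfisz theorem and partial summation give
\[
 \sum_{N/K<p\le x}\chi(p)p^{it}\e(hp\alpha)
 =\Gamma_\chi(ah)\int_{N/K}^x\frac{u^{it}\e(hbu/N)}{\log u}\,du+o(N/L).
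\]
By Lemmas~\ref{lem:I} and~\ref{lem:G}, the first term is
$\ll_{h,K}r^{-1/3}B^{-1/2}N/L=o(N/L)$. This proves \eqref{eq:cancel}. It
also proves $\sum_{N/K<p\le x}\e(hp\alpha)=o(N/L)$, which for $D>L^{10}$
follows from \eqref{eq:minor} and (A). Thus, for $k<K$, the points $p\alpha$
with $N/(k+1)<p\le N/k$ become equidistributed modulo $1$. Their number is
$\sim N/(k(k+1)L)$. The functions $|S_f(k,\cdot)|$ are equicontinuous in
$\theta$, uniformly in $f$, and have integral at most $\sqrt k$. This gives
\eqref{eq:equi}.
\end{proof}

\section{Estimates on the minor and major arcs}\label{sec:arcs}

\subsection{Minor arcs}

\begin{proposition}\label{prop:minor}
If $f\in\BB$ and $D>L^{10}$, then $|S_f(N,\alpha)|\le(\Phi(f)+o(1))N/L$,
uniformly as $N\to\infty$.
\end{proposition}

\begin{proof}
Put $f_p(n)=f(n)\ind_{p\nmid n}$. As in \cite{MV}, expanding $\log n$ gives
\[
 L\,S_f(N,\alpha)=\int_1^NS_f(x,\alpha)\frac{dx}x
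 +\sum_{p^k\le N}f(p^k)\log(p^k)\,S_{f_p}(N/p^k,p^k\alpha).
\]
By \eqref{eq:minor} and \eqref{eq:MV} with $R=L^8$, the range $x\ge N/K$
and the terms with $p^k\le K$ contribute $o(N)$. The range $x<N/K$ and the
remaining terms with $k\ge2$ contribute $O(NK^{-1/3})$ trivially, and so
does the replacement of $f_p$ by $f$ for $p>K$. By
Lemma~\ref{lem:bilinear}, the primes $K<p\le N/K$ contribute
$\ll N(K^{-1/8}+LD^{-1/8})$. Apply \eqref{eq:equi} to the other primes, and
take $K$ arbitrarily large.
\end{proof}

\subsection{Major arcs}

Let $D\le L^{10}$ and $f\in\FF_1$. Put
\[
 y=\exp((\log L)^2),\qquad T=L^{50},\qquad
 P_\chi(t)=\sum_{y<p\le N}\frac{f(p)\ov\chi(p)}{p^{1+it}}.
\]
Choose $(\chi_1,t_1)$ to maximize $\Re P_\chi(t)$ over $\chi$ modulo $r$
and $|t|\le T$. Define $g\in\BB^*$ by $g(p)=1$ for $p\le y$ and
$g(p)=f(p)\ov\chi_1(p)p^{-it_1}$ for $p>y$. Let $\Sg_y$ be $\Sg$ with its
product restricted to $p\le y$.

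\begin{proposition}\label{prop:major}
There is a number $c$ with $|c|=|I(b,t_1)|\,\Sg_y(f,\chi_1,t_1)$ such that
\[
 S_f(N,\alpha)=c\sum_{n\le N}g(n)+\sum_{N/K<p\le N}f(p)S_f(N/p,p\alpha)
 +O\bigg(\frac N{K^{1/8}L}+\frac N{L^{1/33}\sqrt D}\bigg).
\]
\end{proposition}

\begin{proof}
\emph{Integers with at most one large prime factor.} Let $u$ be the
restriction of $f$ to the $y$-smooth integers. Let $\ell$ be
multiplicative, with $\ell(p^k)=f(p)^k/k!$ for $y<p\le N$ and $\ell(p^k)=0$
for other $p$. Let $\ell_2$ be the restriction of $\ell$ to the composite
integers. For $n\le N$ we have $f(n)=(u*\ell)(n)$ unless $p^2\mid n$ for
some $p>y$. The sums of $|f|$ and $|u*\ell|$ over these exceptions are
$\ll N/\sqrt y$ and $\ll NL/y$ respectively.

By (D) and the Cauchy-Schwarz inequality,
$\sum_{m\le x}|u(m)|\ll x^{1-1/(4\log y)}$. Put $Y=\exp((\log L)^4)$. Then
the smooth $n$, and the $n=mp$ with $m$ smooth and $y<p\le N/Y$, contribute
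$O(N/L^2)$. By Lemma~\ref{lem:bilinear} for $u$, those with $N/Y<p\le N/K$
contribute
\[
 \ll\frac NL\big(K^{-1/8}+D^{-1/8}\log Y\big)
 \ll\frac N{K^{1/8}L}+\frac N{\sqrt{LD}},
\]
as one sees by separating the cases $D\ge L$ and $D<L$. Those with $p>N/K$
give the sum over primes in the statement.

Let $V$ be the continuous function equal to $1$ on $[0,1-L^{-4}]$, to $0$
on $[1,\infty)$, and linear in between. Up to $O(N/L^2)$, the rest of
$S_f(N,\alpha)$ is
\[
 \Sigma=\sum_n(u*\ell_2)(n)\e(n\alpha)V(n/N).
\]
Let $\Sigma_1$ be the same sum formed with $g$ and $0$ in place of $f$ and
$\alpha$. The integers $mp\le N$ with $m$ smooth and $p>N/Y$ number
$\lessapprox N/L$, so that
\begin{equation}\label{eq:Sigma1}
 \sum_{n\le N}g(n)-\Sigma_1\lessapprox N/L.
\end{equation}

\emph{Mellin transforms.} Put
\[
 W_b(s)=\int_0^1V(v)\e(bv)v^{s-1}dv,\qquad
 A_\chi(s)=\sum_m\frac{u(m)\Gamma_\chi(m)}{m^s},\qquad
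 \zeta_y(s)=\prod_{p\le y}(1-p^{-s})^{-1}.
\]
In the strip $|\Re s-1|\le1/\log y$ we have
\begin{equation}\label{eq:strip}
 W_b(s)\ll\min\{B^{-1/2},(B^2+L^4)|s|^{-2}\},\qquad
 A_\chi(s)\lessapprox r^{-1/2},\qquad\zeta_y(s)\lessapprox1.
\end{equation}
The first bound for $W_b$ follows by parts from
$\int_0^vx^{it}\e(bx)\,dx\ll\sqrt{v/B}$, a consequence of
Lemma~\ref{lem:I}. The second follows from two integrations by parts. For
$A_\chi$, use Lemma~\ref{lem:G} and the Euler product of
$\sum_m|u(m)|(m,r)^{1/2}m^{-\Re s}$. Since $|f(p)|\le1$ and
$|f(p^k)|\le p^{k/2}$, its factors are $1+O(1/p)$ for $p\nmid r$ and
$O(\nu+1)$ for $p^\nu\Vert r$.

Define
\[
 H_\chi(t)=\ov\chi(a)(A_\chi W_b)(1+it)
 -\ind_{\chi=\chi_1}\,c_1\,(\zeta_yW_0)(1+it-it_1),
\]
where $c_1$ is chosen so that $H_{\chi_1}(t_1)=0$. Then
$c_1\lessapprox\min\{D^{-1/2},L^{20}(1+|t_1|)^{-2}\}$. Moreover
$c_1N^{it_1}=c+O(L^{-3})$, where
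\[
 c=\ov\chi_1(a)N^{it_1}I(b,t_1)A_{\chi_1}(1+it_1)/\zeta_y(1)
\]
has the required modulus. By \eqref{eq:strip} and Cauchy's estimate,
\begin{equation}\label{eq:H}
 |H_\chi(t)|+|H_\chi'(t)|\lessapprox\min\{D^{-1/2},L^{24}(1+|t|)^{-2}\}.
\end{equation}
For $(n,r)=1$ we have $\e(amn/r)=\sum_\chi\ov\chi(an)\Gamma_\chi(m)$. With
$E(z)=e^z-1-z$, Mellin inversion therefore gives
\[
 \Sigma-c_1N^{it_1}\Sigma_1=\frac N{2\pi}\sum_\chi\int_\R
 H_\chi(t)E(P_\chi(t))N^{it}\,dt.
\]
Integrate by parts once. In view of \eqref{eq:Sigma1}, it suffices to prove
\begin{equation}\label{eq:goal}
 \sum_\chi\int_\R\big(|H_\chi'E(P_\chi)|+|H_\chi(e^{P_\chi}-1)P_\chi'|\big)\,dt
 \lessapprox D^{-1/2}L^{31/32}.
\end{equation}
Since $|P_\chi|\le\log L$ and $P_\chi'\ll L$, the range $|t|>T$ contributes
$\lessapprox rL^{26}/T\le L^{-14}$.

\emph{A pointwise bound.} Let $|t|\le T$. Put $\delta=\min\{1,|t-t_1|\}$ if
$\chi=\chi_1$, and $\delta=1$ otherwise. Then
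$H_\chi(t)\lessapprox\delta D^{-1/2}$ by \eqref{eq:H}. With
$\xi(p)=\ov\chi(p)\chi_1(p)p^{-i(t-t_1)}$, the choice of $(\chi_1,t_1)$
gives
\[
 2\Re P_\chi(t)\le\Re\big(P_\chi(t)+P_{\chi_1}(t_1)\big)
 \le\sum_{y<p\le N}\frac{|1+\xi(p)|}p
 \le\sum_{y<p\le N}\frac{3/2+\Re\xi(p)}p.
\]
By (G), $e^{P_\chi(t)}\lessapprox L^{3/4}\delta^{-1/2}$. Hence
\begin{equation}\label{eq:point}
 |H_\chi(t)|\,|e^{P_\chi(t)}|^{1/4}\lessapprox D^{-1/2}L^{3/16}.
\end{equation}

\emph{Mean squares.} Write
$\|F\|_2^2=\sum_\chi\int_{-T}^T|F_\chi(t)|^2\,dt$, and let
$F_\chi(t)=\sum_{n>y}a_n\ov\chi(n)n^{-it}$. Apply (F), the orthogonality of
characters, and the Cauchy-Schwarz inequality in each residue class. As
$y\ge2(rT)^2$, this gives $\|F\|_2^2\ll\sum n|a_n|^2$. If $a_n$ is
supported on primes, the Brun-Titchmarsh inequality improves this to
$\sum p|a_p|^2/\log p$. Consequently
\[
 \|P\|_2^2\lessapprox1,\qquad\|P'\|_2^2\ll L,\qquad
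 \|e^{\theta P}-1\|_2^2\ll L^{\theta^2}\quad(0<\theta\le1).
\]
Separating the cases $\Re z\le1$ and $\Re z>1$, we have
\[
 E(z)\ll|z|^2+|e^{z/2}-1|^2,\qquad e^z-1\ll|z|+|e^z|^{1/4}|e^{3z/4}-1|.
\]
By \eqref{eq:H}, \eqref{eq:point} and the Cauchy-Schwarz inequality, the
range $|t|\le T$ contributes to \eqref{eq:goal}
\[
 \lessapprox D^{-1/2}\big(L^{1/4}+L^{1/2}+L^{3/16}L^{9/32}L^{1/2}\big)
 \ll D^{-1/2}L^{31/32}.\qedhere
\]
\end{proof}

\section{Functions close to the maximum}\label{sec:stability}

\subsection{A stability lemma}

The next lemma is a rough multiplicative analogue of Ruzsa's lower bound
for the variance of an additive function \cite{Ru}. Put
$\delta_0=10^{-5}$.

\begin{lemma}\label{lem:stable}
Let $g\in\BB^*$ satisfy
\[
 \sum_{p\le N}\frac{1-\Re g(p)}p\ll1,\qquad
 \Big|\sum_{n\le N}g(n)\Big|\ge\big(1-O(L^{-1/66})\big)N.
\]
Then $\sum_{p\le N}|g(p)-p^{i\tau}|/p\ll L^{-\delta_0}$ for some real
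$\tau\lessapprox1/L$.
\end{lemma}

\begin{proof}
For $0\le v\le1$, let $\psi(v)$ be the average of $g(n)$ over $n\le N^v$,
and put $u_p=(\log p)/L$. Write $g=1*h$. Since $|h(p)|^2\le2(1-\Re g(p))$,
we have $\sum_{p\le N}|h(p)|/p\ll\sqrt{\log L}$. So (C) gives
$\sum_{d\le x}|h(d)|\lessapprox x/\log2x$ for $x\le N$. Comparing $\psi(v)$
with $\sum_{d\le N^v}h(d)/d$, we obtain
\begin{equation}\label{eq:Lip}
 \psi(v)-\psi(w)\lessapprox(v-w+1/L)/w\qquad(0<w\le v\le1).
\end{equation}
For $x=N^v$, the sum of $g(n)-\psi(v)$ over the multiples $n\le x$ of $p$
is $\lfloor x/p\rfloor(g(p)\psi(v-u_p)-\psi(v))$. Also
$\sum_{n\le x}|g(n)-\psi(v)|^2\le x(1-|\psi(v)|^2)$ and
$\sum_{n\le x}\omega(n)^2\lessapprox x$. The Cauchy-Schwarz inequality
therefore gives
\begin{equation}\label{eq:eigen}
 \sum_{p\le N^v}\frac{|g(p)\psi(v-u_p)-\psi(v)|}p
 \lessapprox(1-|\psi(v)|)^{1/2}.
\end{equation}

Let $J=\lfloor L^{1/6600}\rfloor$ and $\eta=1/J$, so that
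$1-|\psi(1)|\ll\eta^{100}$. The primes with $u_p$ in a subinterval of
$[0,1]$ of length $\rho\ge\eta^{20}$ have $\sum1/p\gg\rho$. Let
$\eta\le v\le1$. By \eqref{eq:eigen} at the point $1$, there is a prime
with $v-\eta^{20}\le1-u_p\le v$ and
$1-|\psi(1-u_p)|\lessapprox\eta^{30}$. Hence
$1-|\psi(v)|\lessapprox\eta^{19}$ by \eqref{eq:Lip}.

Let $\lambda$ be the average of $g(p)$, with weights $1/p$, over
$\eta-\eta^4\le u_p\le\eta$. By \eqref{eq:eigen} and \eqref{eq:Lip},
\[
 \lambda\psi((j-1)\eta)-\psi(j\eta)\lessapprox\eta^{19/2-4}+\eta^3
 \ll\eta^3\qquad(2\le j\le J).
\]
The case $j=J$ gives $1-|\lambda|\lessapprox\eta^3$ and, with
\eqref{eq:Lip}, $\lambda-1\lessapprox\eta$. Thus
$\lambda-e^{i\eta\theta}\lessapprox\eta^3$ for some real
$\theta\lessapprox1$. By iteration,
$e^{i\theta(1-v)}\psi(v)-\psi(1)\lessapprox\eta^2$ at the points $v=j\eta$
with $1\le j\le J$. By \eqref{eq:Lip}, this difference is
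$\lessapprox\eta^{1/2}$ for all $\eta^{1/2}\le v\le1$. Inserting this in
\eqref{eq:eigen} at the point $1$ gives
\[
 \sum_{u_p\le1-\eta^{1/2}}\frac{|g(p)-e^{i\theta u_p}|}p\lessapprox\eta^{1/2}.
\]
The other primes up to $N$ contribute $O(\eta^{1/2})$. Take $\tau=\theta/L$.
\end{proof}

\subsection{Comparison with a model}

\begin{proposition}\label{prop:near}
Let $f\in\CC$, $D\le L^{65/33}$ and $|S_f(N,\alpha)|\ge\Theta N-N/L$. Then
there is a model $(f_0,\chi,t)$ such that
\begin{equation}\label{eq:near}
 S_f(N,\alpha)=\rho c_0N+\sum_{N/K<p\le N}\big(f(p)-f_0(p)\big)
 S_{f_0}(N/p,p\alpha)+O\Big(\frac N{K^{1/50}L}\Big),
\end{equation}
where $c_0=\ov\chi(a)N^{it}I(b,t)G(f_0,\chi,t)$, $|\rho|\le1$ and
$\rho=1+o(1)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:major} with $K=2$, and put $\chi=\chi_1$. Since
$\Theta\asymp D^{-1/2}$ and $1/L\le D^{-1/2}L^{-1/66}$, we get
\[
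 \frac{|I(b,t_1)G(f,\chi,t_1)|}\Theta\cdot
 \prod_{\substack{p\le y\\p\nmid r}}|z_p|\cdot
 \frac1N\Big|\sum_{n\le N}g(n)\Big|\ge1-O(L^{-1/66}).
\]
Each of the three factors is at most $1$, so each is $1-O(L^{-1/66})$.

The first factor gives $t_1\ll B^2$. By the third and (E), there is
$\tau'\ll1$ with $\sum_{p\le N}(1-\Re(g(p)p^{-i\tau'}))/p\ll1$. Since
$\Re P_\chi(t_1)\ge\Re P_\chi(t_1+\tau')$ and $g(p)=1$ for $p\le y$, the
same holds with $\tau'=0$. Let $\tau$ be given by Lemma~\ref{lem:stable},
and put $t=t_1+\tau$. Let $f_0\in\CC$ agree with $f$ at the powers of the
primes dividing $r$, and with $\chi(n)n^{it}$ for $(n,r)=1$. The
$t$-derivative of $I(b,t)G(f,\chi,t)$ is $\lessapprox1$. Passing from $t_1$
to $t$ thus changes this product by $o(\Theta)$, and $(f_0,\chi,t)$ is a
model.

To use the second factor, note that $z_p$ is the mean of the numbers
$g_k=f(p^k)\ov\chi(p^k)p^{-ikt_1}$ with weights $w_k=(1-1/p)p^{-k}$. Hence
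\begin{equation}\label{eq:var}
 1-|z_p|^2\ge\sum_{j<k}w_jw_k|g_j-g_k|^2
 \ge\frac14\sum_{k\ge1}\frac{|g_k-1|^2}{p^k},
\end{equation}
and the left side has sum $O(L^{-1/66})$ over $p\le y$, $p\nmid r$.

Let $g_*\in\BB$ be given by $g_*(p^k)=f(p^k)\ov\chi(p^k)p^{-ikt}$ if
$p\le N/K$ and $p\nmid r$, and by $g_*(p^k)=1$ otherwise. Use
\eqref{eq:var} and the Cauchy-Schwarz inequality for $p\le y$. For $p>y$
use Lemma~\ref{lem:stable} if $k=1$, and the trivial bound if $k\ge2$. This
gives $\sum_{p,k}|g_*(p^k)-1|/p^k\ll L^{-\delta_0}$. Writing $g_*=1*h$, we
deduce that
\begin{equation}\label{eq:h}
 |h(p^k)|\le2,\qquad\sum_{d>1}\frac{|h(d)|}d\ll L^{-\delta_0},
\end{equation}
and that $f(m)=f_0(m)+o(1)$ for $m\le K$. The number
$\rho=N^{-1}\sum_{n\le N}g_*(n)$ has the stated properties.

Let $f_1$ be the convolution of $f_0$ with $h(n)\chi(n)n^{it}$. It agrees
with $f$ at the powers of the primes $p\le N/K$, and with $f_0$ at the
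other prime powers. So $S_f(N,\alpha)-S_{f_1}(N,\alpha)$ is the sum over
primes in \eqref{eq:near}, up to $o(N/L)$. Moreover
\[
 S_{f_1}(N,\alpha)=\rho c_0N+\sum_{d\le N}h(d)\mathcal R(d),\qquad
 \mathcal R(d)=\chi(d)d^{it}S_{f_0}(N/d,d\alpha)-c_0\lfloor N/d\rfloor.
\]
Only $d$ coprime to $r$ occur. For these, Lemma~\ref{lem:model} with $Y=1$
gives
\begin{equation}\label{eq:R}
 \mathcal R(d)\ll\min\{N/d,\,D^3\sqrt{N/d}\}.
\end{equation}
By \eqref{eq:h}, the $d\le\sqrt N$ contribute $O(D^3N^{3/4})$.

For composite $d>\sqrt N$, we use
$|h(d)|\log d\le2\sum_{mp^k=d}|h(m)|\log p^k$, in which $m>1$ or $k\ge2$.
By \eqref{eq:h}, the sum of $|h(d)|$ over such $d\le x$ is
$\ll xL^{-1-\delta_0}$. Summing \eqref{eq:R} in dyadic ranges, we see that
these $d$ contribute $\ll NL^{-1-\delta_0}\log2D=o(N/L)$.

There remain the primes $\sqrt N<p\le N/K$. By \eqref{eq:R},
Lemma~\ref{lem:bilinear} and $c_0\ll D^{-1/2}$, those with $U\le N/p<2U$
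contribute
\[
 \ll\frac NL\min\{D^3U^{-1/2},\,U^{-1/8}+D^{-1/8}\}\ll\frac NL\,U^{-1/50}.
\]
Summing over $U=2^jK$ with $j\ge0$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:max}}

By Lemma~\ref{lem:G} there is a model with $|I(b,t)G(f,\chi,t)|=\Theta$.
For $D\le L^{65/33}$, Lemma~\ref{lem:model} then gives
$M_\CC(N,\alpha)\ge\Theta N-N/L$. So Proposition~\ref{prop:near} applies to
an extremal function, and with $K=2$ it proves (i) in this range. For larger
$D$, part (i) follows from (ii), since the supremum there is
$\Theta N+O(N/L)$.

\emph{The upper bound in} (ii). For $D>L^{10}$, use
Proposition~\ref{prop:minor}. For $L^{65/33}<D\le L^{10}$,
Proposition~\ref{prop:major} and \eqref{eq:equi}, with $K$ arbitrarily
large, give
\[
 |S_f(N,\alpha)|\le|I(b,t_1)|\,\Sg_y(f,\chi_1,t_1)N+(\Phi(f)+o(1))N/L.
\]
Replacing $f(p^k)$ by $\chi_1(p^k)p^{ikt_1}$ for $p>y$ turns $\Sg_y$ into
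$\Sg$ and changes $\Phi(f)$ by $O(y^{-1/2})$. For $D\le L^{65/33}$, apply
\eqref{eq:near} to an extremal function. By \eqref{eq:equi} and
\eqref{eq:cancel}, its sum has modulus at most
$|c_0|N+(\Phi(f_0)+O(K^{-1/50})+o(1))N/L$. This suffices, because
$|c_0|=|I(b,t)|\,\Sg(f_0,\chi,t)$.

\emph{The lower bound in} (ii). For any $f_1\in\CC$, we may redefine the
values at the primes $p>N/K$ so as to align the corresponding terms. Thus
\begin{equation}\label{eq:align}
 M_\CC(N,\alpha)\ge\Big|S_{f_1}(N,\alpha)
 -\sum_{N/K<p\le N}f_1(p)S_{f_1}(N/p,p\alpha)\Big|
 +\sum_{N/K<p\le N}|S_{f_1}(N/p,p\alpha)|.
\end{equation}
Let $f$, $\chi$ and $t$ be given. If $|I(b,t)|\,\Sg(f,\chi,t)\le L^{-2}$,
take $f_1=f$ and use \eqref{eq:equi}. Otherwise $D\le L^{10}$ and
$|t|\le L^{30}$. Obtain $f_1$ from $f$ by putting
$f_1(p^k)=\chi(p^k)p^{ikt}$ for $p>K$, $p\nmid r$. This does not decrease
$\Sg$, and it changes $\Phi$ by $O(K^{-1/2})$. By Lemmas~\ref{lem:model}
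and~\ref{lem:equi}, the right side of \eqref{eq:align} is at least
\[
 |I(b,t)|\,\Sg(f,\chi,t)N+\big(\Phi(f)+O(K^{-1/2})+o(1)\big)N/L.
\]

\emph{Proof of} (iii). Constants may now depend on the bound for $D$. Let
$(f_0,\chi,t)$ be a model, and define $c_0$ as in
Proposition~\ref{prop:near}. Then $t\ll1$ and $|c_0|\asymp1$.
Lemma~\ref{lem:model} gives $Z_j(v)=|c_0|/v+O(v^{-1/2})$ for $(j,r)=1$.
Hence the integrand defining $\Xi$ is $O(v^{-1/2})$. It is also piecewise
Lipschitz on $[1/K,1]$, uniformly in the model.

Put $\upsilon_p=f(p)/f_0(p)$. The first two terms on the right of
\eqref{eq:near} have a sum of modulus
\[
 \Big|\rho|c_0|N+\sum_{N/K<p\le N}(\upsilon_p-1)Z_{ap}(p/N)\Big|
 =|\rho c_0|N+\sum_{N/K<p\le N}\Re\big((\upsilon_p-1)Z_{ap}(p/N)\big)
 +o\Big(\frac NL\Big),
\]
since $\rho=1+o(1)$ and the sum over $p$ is $O_K(N/L)$. Each summand on the
right is at most $|Z_{ap}(p/N)|-\Re Z_{ap}(p/N)$, with equality for a
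suitable $\upsilon_p$ of modulus $1$. By the prime number theorem in
progressions, these bounds add up to
$(\Xi(f_0,\chi,t)+O(K^{-1/2})+o(1))N/L$. This proves the upper bound.
Conversely, if $f$ is obtained from any model by changing its values at the
primes $p>N/K$, then \eqref{eq:near} holds with $\rho=1$, by
Lemma~\ref{lem:model}. This proves the lower bound. \qed

\subsection{Proofs of Theorems~\ref{thm:global} and~\ref{thm:cm}}
\label{sec:deduce}

\begin{proof}[Proof of \eqref{eq:global}]
Assume \eqref{eq:hyp}. We claim that
\begin{equation}\label{eq:compare}
 D\ge R,\qquad\frac{\kappa(b)}{\sqrt r}\le
 \max\Big\{\frac1{\sqrt q},\,\kappa_0\sqrt{\frac qN}\Big\}+O(L^{-2}).
\end{equation}
This is clear if $r\ge q$. If $r<q$, then $|b|/N\ge1/(rq)-1/q^2$, that is,
$r|b|\ge(N/q)(1-r/q)$. So $D=r+r|b|$ is at least a weighted mean of $q$ and
$N/q$, and $D\ge R$. For $r\le q/L^2$, the second assertion follows from
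Lemma~\ref{lem:I}. For $q/L^2<r<q$ we have
$D\ge\max\{q/L^2,N/q^2\}\ge N^{1/3}/L^2$, and
$\kappa(b)/\sqrt r\ll L^{-2}$. This proves \eqref{eq:compare}.

By Theorem~\ref{thm:max}, $M_\BB(N,\alpha)-\Theta N$ is always $O(N/L)$, and
it is at most $(C+o(1))N/L$ as $D\to\infty$. Since
$\gamma_\BB(r)\le4/\sqrt6$ and $N\ge R^2$, \eqref{eq:global} follows. The
same argument applies to $\BB^*$, where $\gamma_{\BB^*}(r)\le1$. The
optimality of the constants is shown in Section~\ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
By Theorem~\ref{thm:max}(ii), only the lower bound is needed. Let $\eps>0$.
On $\BB^*$, each partial sum of the series $\Phi(f)$ is subharmonic in each
variable $f(p)$. By the maximum principle, there is $f^*\in\BB^*$ with
$|f^*(p)|=1$ for all $p$ and $\Phi(f^*)>C^*-\eps$. Choose $K$ and
$\delta>0$ so that $\Phi(f)>C^*-2\eps$ whenever $f\in\BB^*$ and
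$|f(p)-f^*(p)|\le\delta$ for $p\le K$.

Put $r^*=r/2$ if $2\Vert r$, and $r^*=r$ otherwise. Let $\chi^*$ be
primitive modulo $r^*$, inducing $\chi$ modulo $r$. Define $f\in\BB^*$ by
$f(p)=f^*(p)$ for $p\mid r^*$, by $f(2)=-\chi^*(2)2^{it}$ if $2\Vert r$,
and by $f(p)=\chi^*(p)p^{it}$ for $p\nmid r$. The proof of
Lemma~\ref{lem:G} gives $\Sg(f,\chi,t)=\gamma_{\BB^*}(r)/\sqrt r$. It
remains to bring the point $(\chi^*(p)p^{it})_{p\le K,\,p\nmid r^*}$ within
$\delta$ of a prescribed point of the torus, while keeping
$|I(b,t)|\ge\kappa(b)-\eps/L$.

If $r$ is large, take $t$ with $|I(b,t)|=\kappa(b)$. For distinct $m,n$
coprime to $r^*$,
\[
 \Big|\sum_{\chi^*\text{ primitive}}\chi^*(m)\ov{\chi^*}(n)\Big|
 =\Big|\sum_{d\mid(r^*,m-n)}\mu(r^*/d)\varphi(d)\Big|\le|m-n|.
\]
The number of primitive characters modulo $r^*$ tends to infinity with $r$.
Weyl's criterion therefore supplies $\chi^*$.

If $|b|/L$ is large, take any $\chi^*$. By Kronecker's theorem and
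compactness, there is $H=H(K,\delta)$ such that every interval of length
$H$ contains a suitable $t$. Choose one with $|t-t_b|\le H$. Then
$\kappa(b)-|I(b,t)|\ll_H1/|b|$ by Lemma~\ref{lem:I}, as required.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The three constants}

In each example, $R=\min\{q,N/q\}$ tends to infinity.

Take $\alpha=1/q$ with $q\asymp\sqrt N$. Then $D\gg\sqrt N$, and
Theorem~\ref{thm:max}(ii) gives $M_\BB\sim CN/L$ and
$M_{\BB^*}\sim C^*N/L$.

Take $\alpha=1/q$ with $q\to\infty$ and $q=o(L^2)$. By
Theorem~\ref{thm:max}(i), $M_\CC\sim\gamma_\CC(q)N/\sqrt q$. For primes
$p\ge5$ we have $\gamma_\BB(6p)=4/\sqrt6$ and $\gamma_{\BB^*}(p)=1$.

Finally let $q\sim N/L$ with $q\equiv5\pmod6$, and let $\alpha=a_0/q$ with
$a_0=(q+1)/6$. Then $r=6$ and $b=N/(6q)$, so Theorem~\ref{thm:max}(i) and
Lemma~\ref{lem:I} give $M_\BB\sim(4\kappa_0/\sqrt6)\sqrt{Nq}$. In the same
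way, $\alpha=1/q$ gives $M_{\BB^*}\sim\kappa_0\sqrt{Nq}$. This completes
the proof of Theorem~\ref{thm:global}.

\subsection{The size of $C$ and $C^*$}

Parseval's identity gives $C\le\sum_{k\ge1}k^{-1/2}(k+1)^{-1}=1.860\ldots$.
For a lower bound, let $f\in\BB^*$ have independent values $f(p)$, uniform
on the unit circle. An unordered pair of integers is determined by its sum
and product. So the second and fourth moments of $|S_f(k,\theta)|$ over $f$
and $\theta$ are $k$ and $2k^2-k$. By H\"older's inequality, the first
moment is at least $k/\sqrt{2k-1}$. Hence
$C^*\ge\sum_{k\ge1}(k+1)^{-1}(2k-1)^{-1/2}>1.5$.

\section{The Montgomery-Vaughan class}\label{sec:F1}

We now prove Theorem~\ref{thm:F1}.

\subsection{The upper bound}

For $D>L^{10}$, \eqref{eq:F1} follows from \eqref{eq:minor} and
\eqref{eq:MV}. For $D\le L^{10}$, Proposition~\ref{prop:major} with $K=2$
reduces it to
\begin{equation}\label{eq:Sbound}
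 \sqrt r\,\Sg_y(f,\chi,t)=\prod_{p\mid r}G_p
 \prod_{\substack{p\le y\\p\nmid r}}|z_p|
 \ll\sqrt{\log\log\frac{3r}{\varphi(r)}}.
\end{equation}
Put $\lambda(d)=|f(d)|/\sqrt d$. Then $\lambda(d)\le1$ and
$\sum_{x<d\le2x}\lambda(d)^2\le2$. Let $p^\nu\Vert r$. By
Lemma~\ref{lem:G}, either $G_p\le1$ or
\[
 G_p\le\sum_{j\ge-1}\sqrt{m_p(j)}\,\lambda(p^{\nu+j}),\qquad
 m_p(-1)=\frac1p,\quad m_p(j)=\Big(1-\frac1p\Big)^2p^{-j}\ \ (j\ge0).
\]
Here $m_p$ is a probability distribution with mean $0$ and variance
$O(1/p)$. Let $\mathcal P$ be the set of primes $p>100$ dividing $r$ with
$G_p>1$, and let $k=\#\mathcal P$. The other $G_p$ have product $O(1)$. For
$p\in\mathcal P$ we have $G_p\le\lambda(p^\nu)+3/\sqrt p$, and so
$\lambda(p^\nu)>1/2$.

Let $Q=\prod_{p\in\mathcal P}p^\nu$ and $\ell=\log(k+2)$. Put
$X=\sum_{p\in\mathcal P}j_p\log p$, where the $j_p$ are independent with
laws $m_p$. Then
$\mathbb EX^2\ll\sum_{p\in\mathcal P}(\log p)^2/p\ll\ell^2$. Expanding the
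product and using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{eq:Pi}
 \prod_{p\in\mathcal P}G_p^2\le\mathbb E\Big(1+\frac{X^2}{\ell^2}\Big)
 \sum_{d\ge1}\frac{\lambda(d)^2}{1+\ell^{-2}\log^2(d/Q)}\ll\log(k+2).
\end{equation}

Next put $\delta=\sum_{p\le y,\,p\nmid r}(1-|f(p)|)/p$. Since
$\sum_n|f(n)|^2n^{-5/4}\ll1$, the Cauchy-Schwarz inequality gives
$\sum_p\sum_{j\ge2}|f(p^j)|p^{-j}\ll1$. So the product of the $|z_p|$ in
\eqref{eq:Sbound} is $\ll e^{-\delta}$. If $k=0$, the left side of
\eqref{eq:Sbound} is thus bounded, which proves the second assertion of the
theorem.

If $k\ge1$, put $\sigma=1/\log r$, and recall that $r\le y$. The
mean-square condition gives
\[
 \log r\gg\sum_n\frac{\lambda(n)^2}{n^\sigma}
 \ge\Big(1+\frac1{4e}\Big)^k\prod_{\substack{p\le r\\p\nmid r}}
 \Big(1+\frac{|f(p)|^2}{p^{1+\sigma}}\Big)
 \gg\Big(1+\frac1{4e}\Big)^ke^{-2\delta}\,\frac{\varphi(r)}r\log r.
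\]
Hence $k\ll\delta+\log(3r/\varphi(r))$. By \eqref{eq:Pi}, the left side of
\eqref{eq:Sbound} is $\ll e^{-\delta}\sqrt{\log(k+2)}$, and
\eqref{eq:Sbound} follows. Finally, \eqref{eq:F1R} follows from
\eqref{eq:F1}, since $r/\varphi(r)\ll\log\log(3D)$ and $D\ge R$ by
\eqref{eq:compare}.

\subsection{The example}

Let $P$ be large, let $p_1,\ldots,p_k$ be the primes up to $P$, let $m$ be
their product, and put $H=2^km^2P^2$. For $p=p_i$, let $p^\nu$ be the least
power of $p$ which is at least $H^{2^i}$; then $\nu\ge3$. For a set $S$ of
these primes, write $Q_S=\prod_{p\in S}p^\nu$, and let $Q$ be the product
over all of them. Any two of the numbers $Q_S$ differ by a factor at least
$H^2/m\ge H$, and $\log Q\ll2^kP$. Define a multiplicative function $w$ by
\[
 w(p^{\nu-1})=-\frac{\sqrt{\varphi(p^\nu)}}p,\qquad
 w(p^\nu)=w(p^{\nu+1})=\sqrt{\varphi(p^\nu)}\qquad(p\le P),
\]
and by $w=0$ at all other prime powers. We claim that
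\begin{equation}\label{eq:wsum}
 \sum_{d\le x}w(d)^2\le x\qquad(x\ge1).
\end{equation}
If $w(d)\ne0$ and $S$ is the set of prime factors of $d$, then $d=Q_Su/v$
with coprime divisors $u,v$ of $\prod_{p\in S}p$, and
$w(d)^2=\varphi(Q_S)/v^2$. For each $v$ there are at most $xv/Q_S$ values
of $u$ with $d\le x$. So $S$ contributes at most
$x\prod_{p\in S}(1-p^{-2})$ to \eqref{eq:wsum}. Since $d\le mQ_S$, it also
contributes at most $mQ_S$. Among the sets that contribute, let $S$ have
the largest $Q_S$. If $S$ is empty, the sum is $1$. Otherwise $Q_S\le mx$,
and the sum is at most $x(1-P^{-2})+2^kmQ_S/H\le x$. This proves
\eqref{eq:wsum}.

Put $z=\exp(4^k)$, $q_1=\prod_{P<p\le z}p$ and $q=q_1Q$. Let $\chi$ be the
Jacobi symbol modulo $q_1$, and let $f(n)=\chi(n)w(n_P)$, where $n_P$ is
the largest $P$-smooth divisor of $n$. Then $f$ is multiplicative and
$|f(p)|\le1$. For $x\le z$, \eqref{eq:wsum} gives
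$\sum_{n\le x}|f(n)|^2\le x$. The number of integers up to $X$ with no
prime factor up to $z$ is at most $1+O(X/\log z)$. Since
$\sum_dw(d)^2\le mQ$ and $\sum_dw(d)^2/d\le3^k$, we have for $x>z$
\[
 \sum_{n\le x}|f(n)|^2\le mQ+O\big((3/4)^kx\big)\le x.
\]
Thus $f\in\FF_1$.

The function $f(n)\e(n/q)$ is periodic. By the Chinese remainder theorem,
its mean has modulus
\begin{multline*}
 \frac1{\sqrt{q_1}}\prod_{p\le P}\frac1{p^\nu}\bigg(-w(p^{\nu-1})
 +\Big(1-\frac1p\Big)\Big(w(p^\nu)+\frac{w(p^{\nu+1})}p\Big)\bigg)\\
 =\frac1{\sqrt q}\prod_{p\le P}\Big(1-\frac1p\Big)^{1/2}
 \Big(1+\frac1p-\frac1{p^2}\Big)\asymp\sqrt{\frac{\log P}q}.
\end{multline*}
Finally $\log q\asymp z$, so that $\log_4q\sim\log k\sim\log P$. This
completes the proof of Theorem~\ref{thm:F1}. \qed

\section{Conclusion and future work}\label{sec:end}

Theorem~\ref{thm:max} gives the maximum of $|S_f(N,\alpha)|$ in $\BB$ and
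in $\BB^*$ up to $o(N/L)$ at every $\alpha$. Together with \cite{R1,R2},
Theorem~\ref{thm:F1} identifies the optimal factor in the second term of
\eqref{eq:MV}: it is $1$ in $\BB$, $\sqrt{\log_4R}$ in $\FF_1$, and
$\sqrt{\log\log R}$ in $\FF_A$ for $A>1$.

The constants $C$ and $C^*$ are computable, since truncating the series for
$\Phi$ at $K$ terms costs $O(K^{-1/2})$ and leaves a finite-dimensional
problem. We know no closed form for them, and we have not decided whether
$C>C^*$. The rate at which $\eps(R)$ tends to zero is also left open; our
use of the Siegel-Walfisz theorem makes it ineffective.

\end{document}
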